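\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Quantum Rabi-Stark model at the collapse point: Exact spectral measure and level quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Rabi-Stark model is solved completely at the collapse point, where the Stark coupling $|U|$ equals twice the cavity frequency. The resolvent and the spectral measure are obtained in closed form for all values of the other parameters. The spectrum consists of one bounded, purely absolutely continuous band and one or two ladders of isolated levels. The collapse energy is never an eigenvalue. Contrary to the current picture, the continuum does not extend to infinity and contains no bound states. Explicit quantization conditions are then proved on both sides of the collapse point, with an error that is small compared with the level spacing. They show that the levels fill opposite half-lines in the two one-sided limits, and that the spectrum at the collapse point is exactly the intersection of the two limiting spectra.
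\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model describes a qubit coupled linearly to one cavity mode. Its regular spectrum is given by the zeros of Braak's $G$-function \cite{Braak2011}, which can also be derived with Bogoliubov operators \cite{Chen2012}. In the quantum simulation proposed by Grimsmo and Parkins \cite{Grimsmo}, the qubit frequency also depends on the photon number. This leads to the Rabi-Stark Hamiltonian
\begin{equation}
H=\omega a^{\dagger}a+\frac12\left(\Delta+Ua^{\dagger}a\right)\sigma_z+g\left(a^{\dagger}+a\right)\sigma_x .
\label{H}
\end{equation}
We set $\omega=1$, take $g>0$, and allow any real $\Delta$. Conjugation by $\sigma_x$ reverses the signs of $\Delta$ and $U$, so every result near $U=2$ carries over to $U=-2$.

For $|U|<2$, exact solutions are known in the Bargmann space \cite{Mac2014,Eckle} and from Bogoliubov operators \cite{Xie}. The poles of the $G$-function have spacing $1-U^2/4$, and this description breaks down at $U=2$. At that point Maciejewski et al \cite{Mac2015} found two families of discrete levels. Xie, Duan and Chen \cite{Xie} recovered them from an effective oscillator. The lower family accumulates at $E_c=-\Delta/2-2g^2$ and disappears at $g_c=\sqrt{(1-\Delta)/2}$. They left open whether the interval between $E_c$ and $-\Delta/2$ is empty or carries a continuum.

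Different answers have been given since. It was argued in \cite{Chen2020} that for $g>g_c$ there is an infinitely degenerate level at $E_c$. Braak et al \cite{Braak2024} gave a formal normalization argument for a continuum in the open interval. From a second confluence limit, numerics and an adiabatic approximation, they further concluded that the continuum extends to $+\infty$, so that the upper family consists of bound states in the continuum. Spectral types have recently been determined rigorously for two-photon and intensity-dependent Rabi models \cite{SZ}. That theory requires the diagonal of the Jacobi matrix to grow no faster than the off-diagonal, which fails for (\ref{H}).

In this work we determine the whole spectral measure at $U=2$. This answers the question of \cite{Xie} and proves the finite continuum of \cite{Braak2024}. It also disproves the degenerate level, the unbounded continuum and the embedded states. We then locate the individual levels near $U=2$, which explains why an unbounded continuum appears to form. Section 2 gives the resolvent, and section 3 extracts the spectrum from it. The quantization conditions are derived in section 4, and section 5 concludes.

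\section{Bogoliubov operators and the resolvent}

Put
\[
K=H+\Delta/2,\qquad z=E+\Delta/2,\qquad \epsilon=1-U/2 .
\]
Parity splits the Hilbert space into two sectors $s=0,1$. Sector $s$ is spanned by $|n,\uparrow\rangle$ with $n\equiv s$ (mod 2) and by $|n,\downarrow\rangle$ with the other $n$. We write $k=1/4+s/2$. In each sector the Schr\"odinger equation reads
\begin{equation}
g\sqrt{n+1}\,\psi_{n+1}+g\sqrt n\,\psi_{n-1}+d_n\psi_n=z\psi_n ,
\label{chain}
\end{equation}
where $d_n=(2-\epsilon)n+\Delta$ on up sites and $d_n=\epsilon n$ on down sites. The solution with $\psi_0=1$ is called regular.

Since $\sum n^{-1/2}=\infty$, Carleman's criterion shows that this Jacobi matrix is essentially self-adjoint on finite sequences for every $U$ \cite{Teschl}. There is thus no freedom in the definition of the spectrum. The first site is a cyclic vector, and $z$ is an eigenvalue exactly when the regular solution is square summable. For $U\ne\pm2$ the spectrum is discrete, because $|d_n|$ grows linearly and the off-diagonal part is relatively compact.

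Now let $U=2$. With $x=(a^\dagger+a)/\sqrt2$ and $p=i(a^\dagger-a)/\sqrt2$,
\begin{equation}
K=\left(\begin{array}{cc}p^2+x^2+\Delta-1&\sqrt2\,gx\\ \sqrt2\,gx&0\end{array}\right).
\label{K}
\end{equation}
Dropping $p^2$ and completing the square gives $K\ge z_0=\min(-2g^2,\Delta-1)$. We shall compute
\[
R_s(z)=\langle s,\uparrow|(K-z)^{-1}|s,\uparrow\rangle=\int\frac{d\mu_s(z')}{z'-z}.
\]
We call the interval $[-2g^2,0]$ the band. For complex $z$ outside it, define
\begin{equation}
\fl \lambda=\frac{z+1-\Delta}{4},\qquad r=\sqrt{\frac{z}{z+2g^2}},\qquad \xi=\frac{r-1}{r+1},\qquad \nu=r\lambda ,
\label{par}
\end{equation}
with $\mathrm{Re}\,r>0$, so that $0<|\xi|<1$.

Take a real $z<z_0$. The equation $(K-z)(u,v)^T=|s,\uparrow\rangle$ is solved by $v=\sqrt2\,gxu/z$ and $H_{\rm eff}u=|s\rangle$, where
\begin{equation}
H_{\rm eff}=p^2+\frac{x^2}{r^2}-4\lambda=\frac{2A^\dagger A+1-4\nu}{r},\qquad A=\frac{a-\xi a^\dagger}{\sqrt{1-\xi^2}} .
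\label{Heff}
\end{equation}
This is the oscillator of \cite{Xie,Chen2020}. Here it is positive, because $\nu<0$. The overlaps of $|s\rangle$ with the number states of $A$ are the photon distributions of the squeezed vacuum and of the squeezed one-photon state,
\[
\left|\langle s|2j+s\rangle_A\right|^2=(1-\xi^2)^{2k}\,\frac{(2k)_j}{j!}\,\xi^{2j},
\]
where $(2k)_j$ is the rising factorial. Expanding $H_{\rm eff}^{-1}$ in these states gives
\begin{equation}
R_s(z)=\frac r4\,(1-\xi^2)^{2k}\sum_{j=0}^\infty\frac{(2k)_j}{j!}\,\frac{\xi^{2j}}{j+k-\nu}.
\label{R}
\end{equation}
The right-hand side is meromorphic in the whole complement of the band. By analytic continuation, (\ref{R}) holds for all non-real $z$. For $\mathrm{Re}\,\nu<k$, the binomial series turns it into
\begin{equation}
R_s(z)=\frac r4\int_0^1\tau^{k-\nu-1}\left(\frac{1-\xi^2}{1-\xi^2\tau}\right)^{2k}d\tau .
\label{Rint}
\end{equation}

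The measures $\mu_s$ determine the whole spectrum. For $s=0$, the vector $|0,\uparrow\rangle$ is cyclic. For $s=1$ the cyclic vector is $|0,\downarrow\rangle$, and $K|0,\downarrow\rangle=g|1,\uparrow\rangle$. Its spectral measure is therefore $g^2z^{-2}d\mu_1$, apart from a possible atom at $z=0$, which is excluded below.

\section{Spectrum at the collapse point}

\subsection{Pole structure and bound states}

Since (\ref{R}) is meromorphic outside the band, $\mu_s$ consists there only of isolated atoms. They occur at the real solutions of $\nu=j+k$, that is,
\begin{equation}
(z+1-\Delta)\sqrt{\frac{z}{z+2g^2}}=2n+1,\qquad n=2j+s .
\label{ladder}
\end{equation}
This is the known equation for the discrete levels \cite{Mac2015,Xie}.

On both real half-lines $r'=g^2r^3/z^2>0$. The left-hand side of (\ref{ladder}) is thus strictly increasing wherever it is positive. Above the band it takes every positive value once. Below the band it is positive only for $\Delta-1<z<-2g^2$, where it again takes every positive value once. This interval is non-empty exactly when
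\[
\beta=1-\Delta-2g^2>0 .
\]
The residues of (\ref{R}) give the weights
\begin{equation}
W_n=\frac{(2k)_j}{j!}\,\frac{(1-\xi^2)^{2k}\,\xi^{2j}}{1+(2n+1)g^2r/z^2}>0 ,
\label{W}
\end{equation}
evaluated at the corresponding root.

\subsection{Continuous spectrum}

Parametrize the interior of the band by $0<\phi<\pi$ and put
\begin{equation}
z=-2g^2\cos^2\frac\phi2,\qquad \eta=-\lambda\cot\frac\phi2 .
\label{phi}
\end{equation}
When $z$ is approached from the upper half-plane, $r\to i\cot(\phi/2)$, $\xi\to e^{i\phi}$ and $\nu\to-i\eta$. Since $\mathrm{Re}\,\nu\to0<k$ and $e^{2i\phi}\ne1$, the integral (\ref{Rint}) extends continuously to the open band. Hence $\mu_s$ is purely absolutely continuous there, with density $\rho_s=\pi^{-1}\mathrm{Im}\,R_s(z+i0)$.

The substitution $\tau=e^{-2t}$ gives
\[
R_s(z+i0)=\frac i2\cot\frac\phi2\int_0^\infty e^{-2i\eta t}\left(\frac{\sin\phi}{\sin(\phi+it)}\right)^{2k}dt .
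\]
Complex conjugation of the integrand amounts to $t\to-t$, so the real part of the integral is half the integral over the whole line. We shift $t\to t+i(\phi-\pi/2)$. No singularity is crossed, and $\sin(\phi+it)$ becomes $\cosh t$. The beta integral
\[
\int_{-\infty}^{\infty}\frac{e^{-2i\eta t}\,dt}{\cosh^{2k}t}=\frac{2^{2k-1}|\Gamma(k+i\eta)|^2}{\Gamma(2k)}
\]
then yields
\begin{equation}
\rho_s(z)=\frac{\cos^2(\phi/2)}{2\pi\Gamma(2k)}\,(2\sin\phi)^{2k-1}\,e^{(2\phi-\pi)\eta}\,|\Gamma(k+i\eta)|^2 .
\label{rho}
\end{equation}
This is strictly positive. It contains the Meixner-Pollaczek weight known from the hyperbolic generators of $su(1,1)$ \cite{Masson}. Both of its parameters depend on the energy here, as they do for the Coulomb polynomials of \cite{Bank}.

Only the two edges remain. At $z=0$, the second row of (\ref{K}) gives $xu=0$, so $u=0$. The first row then gives $v=0$. At $z=-2g^2$, elimination of $v$ gives $p^2u=4\lambda u$, which has no nonzero square-integrable solution. Neither edge is an eigenvalue.

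We have thus obtained the complete spectral resolution at $U=2$, for all $g>0$ and all real $\Delta$. In sector $s$, the operator $K$ is unitarily equivalent to multiplication by $z$ in $L^2(\mu_s)$, where $\mu_s$ is the sum of the density (\ref{rho}) and the atoms (\ref{W}). For the full Hamiltonian this means:
\begin{itemize}
\item[(i)] The essential spectrum is the interval $E_c\le E\le-\Delta/2$. It is purely absolutely continuous, has multiplicity two, and contains no eigenvalue, even at its ends.
\item[(ii)] Above it, the spectrum consists of one simple isolated level for each $n\ge0$, given by (\ref{ladder}). We call these levels the upper ladder.
\item[(iii)] Below it, there is a lower ladder of the same kind if $\beta>0$, and no spectrum if $\beta\le0$.
\end{itemize}

\subsection{Spectral collapse}

For $\beta\le0$ the Hamiltonian is bounded below by $E_c$ but has no ground state. The collapse at $g=g_c$ therefore does not produce a degenerate level. Instead it changes the edge of the continuum.

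As $E\downarrow E_c$ we have $E-E_c=g^2\phi^2/2+O(\phi^4)$ and $\eta=-\beta/(2\phi)+O(\phi)$. For $\beta\neq0$ we use Stirling's formula $|\Gamma(k+i\eta)|^2\sim2\pi|\eta|^{2k-1}e^{-\pi|\eta|}$, while for $\beta=0$ we have $\eta\to0$. Equation (\ref{rho}) gives
\begin{equation}
\fl \rho_s\sim\frac1{\Gamma(2k)}\times\left\{
\begin{array}{ll}
\beta^{2k-1}e^{-\beta}, & \beta>0,\\[4pt]
\displaystyle\frac{\Gamma(k)^2}{2\pi}\left[\frac{8(E-E_c)}{g^2}\right]^{k-1/2}, & \beta=0,\\[10pt]
\displaystyle|\beta|^{2k-1}e^{|\beta|}\exp\left[-\frac{\pi g|\beta|}{\sqrt{2(E-E_c)}}\right],\quad & \beta<0 .
\end{array}\right.
\end{equation}
The first and last lines are the threshold laws of an attractive and a repulsive Coulomb potential. Between them, at $g=g_c$, the density follows the power laws $(E-E_c)^{-1/4}$ for $s=0$ and $(E-E_c)^{1/4}$ for $s=1$.

\section{Level quantization near the collapse point}

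We now let $U\to2$ from either side, and define
\begin{equation}
h=\frac{1-U^2/4}{g^2},\qquad L=\frac1{|h|},\qquad \chi=\frac{E+g^2+U\Delta/4}{1-U^2/4}.
\end{equation}
For $U<2$, the poles $E_n^{pole}$, $n\ge1$, of the $G$-function in \cite{Xie} lie at $\chi=n$. The symbols in (\ref{par}) and (\ref{phi}) keep their meaning as functions of $z$.

Throughout this section, $I$ is a compact interval of real $z$ that contains neither a band edge nor a ladder level of sector $s$. All estimates are uniform on $I$, and $o(1)$ refers to $L\to\infty$.

\subsection{Reduced recurrence relation}

Label the down sites by $m=(2n+1)/4\in k+1/2+\mathbb Z$, and call their amplitudes $v_m$. Put $\lambda_U=(z-\Delta)/(4-2\epsilon)+1/4$, which equals $\lambda+O(h)$. For large $m$ the up sites can be eliminated from (\ref{chain}). This gives $Q_mv_{m+1}+Q_{m-1}v_{m-1}=B_mv_m$, where
\begin{eqnarray*}
Q_m&=&\frac{\sqrt{(m+1/4)(m+3/4)}}{m+1/2-\lambda_U},\\
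B_m&=&2hm-\frac h2-\frac{(2-\epsilon)z}{g^2}-\frac{m+1/4}{m+1/2-\lambda_U}-\frac{m-1/4}{m-1/2-\lambda_U}.
\end{eqnarray*}
The function $\ln Q_m$ is a power series in $1/m$ beginning with $\lambda_U/m$. Define $\ln N_m=-\sum_{i\ge0}(-1)^i\ln Q_{m+i}$. Then $N_mN_{m+1}Q_m=1$ and $N_m^2=1-\lambda_U/m+O(m^{-2})$. With $v_m=N_my_m$ and $2c_m=N_m^2B_m$ we obtain
\begin{equation}
\fl y_{m+1}+y_{m-1}=2c_my_m,\qquad c_m=c+hm+\frac bm+O\left(\frac1{m^2}+\frac{|h|}m\right),
\label{red}
\end{equation}
where
\begin{equation}
c=-h\left(\chi+\frac12\right)=-1-\frac z{g^2}+O(h),\qquad b=\frac{\lambda z}{g^2}.
\label{cb}
\end{equation}
In the band, $c=\cos\phi+O(h)$ and $b=\eta\sin\phi$. Outside it, $|c|>1$ and $b/\sqrt{c^2-1}=\mathrm{sgn}(z)\,\nu+O(h)$.

For $h\neq0$ we have $|c_m|\to\infty$. Hence (\ref{red}) has one decaying solution up to a factor. It is given by a convergent continued fraction and decays faster than exponentially. The eigenvalues are the points at which it is proportional to the regular solution.

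Two elementary properties will be needed. Suppose $c_m\ge1$ on some stretch, so that a positive solution is convex there. Then a ratio $y_{m+1}/y_m>1$ persists along the stretch. If the stretch is infinite, the decaying solution has $0<y_{m+1}/y_m<1$ on it. Secondly, the replacement
\begin{equation}
y_m\to(-1)^{m-k-1/2}y_m
\label{flip}
\end{equation}
reverses the signs of $c$, $h$ and $b$. We use it to reduce $h<0$ to $h>0$.

\subsection{Phases of the solutions}

Where $|c_m|<1$, we use Pr\"ufer variables \cite{KLS}. Put $c_m=\cos\vartheta_m$ with $0<\vartheta_m<\pi$, and
\[
Z_m=y_{m+1}-e^{-i\vartheta_m}y_m,\qquad\theta_m=\arg Z_m .
\]
Then $(y_m,y_{m+1})$ is proportional to $(\sin\theta_m,\sin(\theta_m+\vartheta_m))$. Two real solutions are proportional exactly when their phases agree modulo $\pi$. We compute the phase in three regions.

\subsubsection{Finite photon number}

At any fixed site, the regular solution converges to that of $U=2$. For $U=2$, its up components $u_j=\psi_{2j+s}$ satisfy $H_{\rm eff}u=0$ as a recurrence. For $P_j=\sqrt{(2k)_j/j!}\,u_j/u_0$ this reads
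\[
\fl (j+1)P_{j+1}=\left[(j+k)(\xi+\xi^{-1})+\nu(\xi-\xi^{-1})\right]P_j-(j+2k-1)P_{j-1}.
\]
The generating function obeys a first-order equation, whose solution is
\[
\sum_jP_jt^j=(1-t/\xi)^{\nu-k}(1-\xi t)^{-\nu-k}.
\]
By Darboux's method, the singularity at $t=\xi$ contributes
\[
\frac{(1-\xi^2)^{-\nu-k}}{\Gamma(k-\nu)}\,\xi^{-j}j^{k-\nu-1}\left[1+O(1/j)\right]
\]
to $P_j$. The down amplitude at $m=j+k+1/2$ is $(g/z)(\sqrt n\,u_j+\sqrt{n+1}\,u_{j+1})$, with $n=2j+s+1$.

Outside the band this singularity dominates, and $1/\Gamma(k-\nu)\ne0$ on $I$. Therefore
\begin{equation}
y_{m+1}/y_m\to1/\xi\qquad(m\to\infty).
\label{growth}
\end{equation}
In the band, the singularity at $t=1/\xi$ adds the complex conjugate term. Then $y_m$ is a constant multiple of $\sin\theta^{\rm reg}_m+O(1/m)$, where
\begin{equation}
\theta^{\rm reg}_m=m\phi-\eta\ln(2m\sin\phi)+\arg\Gamma(k+i\eta)+\frac{(1-k)\pi}2 .
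\label{reg}
\end{equation}

\subsubsection{Oscillatory region}

Let $h>0$ and $\cos\alpha(m)=c+hm$. Consider a range $m_1\le m\le m_2$, with $m_1$ large, on which $\alpha$ stays in a compact subset of $(0,\pi)$. There $h=O(1/m)$, so
\[
\fl \vartheta_m=\alpha-\frac b{m\sin\alpha}+O(m^{-2}),\qquad \delta_m\equiv\vartheta_m-\vartheta_{m-1}=-\frac h{\sin\alpha}+O(m^{-2}).
\]
Equation (\ref{red}) is equivalent to
\[
Z_m=e^{i\vartheta_m}\left[Z_{m-1}+\left(e^{-i\vartheta_{m-1}}-e^{-i\vartheta_m}\right)\frac{\mathrm{Im}\,Z_{m-1}}{\sin\vartheta_{m-1}}\right].
\]
Taking arguments gives
\[
\theta_m-\theta_{m-1}=\frac{\vartheta_m+\vartheta_{m-1}}2+\frac{\delta_m\sin(2\theta_{m-1}+\vartheta_{m-1})}{2\sin\vartheta_{m-1}}+O(\delta_m^2).
\]
The middle term equals $h(\cos2\theta_m-\cos2\theta_{m-1})/(4\sin^3\alpha)+O(m^{-2})$. By summation by parts, its sum is $O(1/m_1)$. The first term is the trapezoidal rule, so
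\begin{equation}
\fl \theta_{m_2}-\theta_{m_1}=\Phi(m_1,m_2)+O(1/m_1),\qquad \Phi(m_1,m_2)=\int_{m_1}^{m_2}\left(\alpha-\frac b{m\sin\alpha}\right)dm .
\label{transport}
\end{equation}

\subsubsection{Turning points}

Let $\mu$ run in unit steps from $\mu_1=L\cos\alpha_0+O(1)$ to $\mu_2=L\cosh\zeta_0+O(1)$, where $\alpha_0>0$ is small and $\zeta_0>0$. Both are fixed. Suppose that on this range
\[
y_{\mu+1}+y_{\mu-1}=2c_\mu y_\mu,\qquad|Lc_\mu-\mu|\le C,
\]
and that $\varrho=y_{\mu_2+1}/y_{\mu_2}$ lies in $[0,1]$. Put $F(\alpha)=\sin\alpha-\alpha\cos\alpha$ and $\cos\alpha_1=\mu_1/L$. We show that
\begin{equation}
\theta_{\mu_1}=\frac{3\pi}4-LF(\alpha_1)+O(\alpha_0)+o(1)\pmod\pi ,
\label{turn}
\end{equation}
where the constant in $O(\alpha_0)$ depends only on $C$. In the proof the phase is defined with the fixed angle $\alpha_1$ in place of $\vartheta_{\mu_1}$, which changes it by $o(1)$.

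First take $c_\mu=(\mu+\tau)/L$ with $|\tau|\le C$. The solution is then the Bessel combination $J_{\mu+\tau}(L)+\gamma Y_{\mu+\tau}(L)$. We use Debye's formulas \cite[section 10.19(ii)]{DLMF}. For $\mu=L\cosh\zeta$ they state that
\[
J_\mu(L)\sim\frac{e^{-L(\zeta\cosh\zeta-\sinh\zeta)}}{\sqrt{2\pi L\sinh\zeta}},\qquad Y_\mu(L)\sim-\frac{2\,e^{L(\zeta\cosh\zeta-\sinh\zeta)}}{\sqrt{2\pi L\sinh\zeta}} .
\]
In particular $Y_{\mu+1}/Y_\mu\to e^\zeta>1$. It follows that $\gamma$ is exponentially small for every $\varrho\in[0,1]$. For $\mu=L\cos\alpha$ with $0<\alpha<\pi/2$, they state that
\[
J_\mu(L)+iY_\mu(L)\sim\sqrt{\frac2{\pi L\sin\alpha}}\;e^{i[LF(\alpha)-\pi/4]}.
\]
Thus the phase at $\mu_1$ is $3\pi/4-LF(\alpha_1)+\tau\alpha_1+o(1)$ modulo $\pi$. This proves (\ref{turn}) for the Bessel family.

In general, the data $(c_\mu,\varrho)$ range over a box, on which the phase at $\mu_1$ has a continuous real-valued branch. Since $y_{\mu-1}/y_\mu=2c_\mu-y_{\mu+1}/y_\mu$, this branch moves in one fixed direction when any $c_\mu$ increases or $\varrho$ decreases. It therefore lies between its values at the two extreme corners of the box. Those corners are joined by the Bessel family, along which the phase varies by at most $2C\alpha_0+o(1)$. This proves (\ref{turn}).

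\subsection{Quantization conditions}

We first take $U<2$, so that $h>0$. Let $m_\pm=L(\pm1-c)$ be the points where $c+hm=\pm1$.

If $I$ lies below the band, then $c>1$ and $0<\xi<1$. Choose a large fixed $M$. For small $h$, equation (\ref{growth}) gives $y_{M+1}/y_M>1$, and $c_m\ge1$ for all $m\ge M$. The regular solution keeps growing, so $I$ contains no eigenvalue.

Otherwise $m_+$ is of order $L$. We apply (\ref{turn}) to the decaying solution with $\mu=m+cL$. By (\ref{red}), $C$ can be chosen independently of $\alpha_0$. The part of $\Phi$ between $\mu_1$ and the turning point is $LF(\alpha_1)+O(\alpha_0)$. Together with (\ref{transport}), this gives
\begin{equation}
\theta^{\rm dec}_m=\frac{3\pi}4-\Phi(m,m_+)+O(\alpha_0)+O(1/m)+o(1)\pmod\pi .
\label{dec}
\end{equation}
The limits are always taken in the order $L\to\infty$, $M\to\infty$, $\alpha_0\to0$.

Let $I$ lie in the band, and put $\phi_U=\arccos c$. We match the solutions at $m=M$. Using $m=L(\cos\alpha-c)$ and
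\[
\int_0^\alpha\frac{d\alpha'}{\cos\alpha'-\cos\phi}=\frac1{\sin\phi}\ln\frac{\sin[(\phi+\alpha)/2]}{\sin[(\phi-\alpha)/2]},
\]
we find
\[
\Phi(M,m_+)=LF(\phi_U)-M\phi-\eta\ln\frac{2L\sin^2\phi}M+o(1).
\]
When (\ref{dec}) is subtracted from (\ref{reg}), all terms containing $M$ cancel. The phase mismatch is
\begin{equation}
\fl \Theta_s=LF(\phi_U)-\eta\ln(4L\sin^3\phi)+\arg\Gamma(k+i\eta)-\frac{(2k+1)\pi}4\qquad(U<2).
\label{Q1}
\end{equation}

Let $I$ lie above the band, so that $c<-1$ and $-1<\xi<0$. After the replacement (\ref{flip}), the regular solution has $y_{M+1}/y_M>1$ by (\ref{growth}). This persists up to any fixed fraction of $m_-$. Hence (\ref{turn}) applies to it with the reversed index $\mu=-(m+cL)$. It shows that, at the point corresponding to $\mu_1$, the flipped solution is a sine with argument $3\pi/4-\int_{m_-}^m(\pi-\alpha)\,dm'$. Undoing (\ref{flip}) and using (\ref{transport}), we obtain
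\[
\theta^{\rm reg}_m=\frac{3\pi}4+\pi\left(m_--k-\frac12\right)+\Phi(m_-,m)+O(\alpha_0)+o(1)\pmod\pi .
\]
We match at a site well inside $(m_-,m_+)$. Since $\Phi(m_-,m_+)=\pi L-\pi b/\sqrt{c^2-1}$ and $m_-+L=\chi+1/2$, the mismatch is
\begin{equation}
\Theta_s=\pi(\chi-\nu-k).
\label{Q2}
\end{equation}

For $U>2$ we begin with (\ref{flip}), which interchanges the two sides of the band. There is then no eigenvalue in $I$ if $I$ lies above the band. Below the band we obtain (\ref{Q2}) again, because $c/h$ is unchanged and $-b/\sqrt{c^2-1}=\nu+O(h)$ there. In the band, the flipped regular solution has the phase (\ref{reg}) with $(\phi,\eta)$ replaced by $(\pi-\phi,-\eta)$, minus $\pi/2$. Hence
\begin{equation}
\fl \Theta_s=LF(\pi-\phi_U)+\eta\ln(4L\sin^3\phi)-\arg\Gamma(k+i\eta)-\frac{(2k+3)\pi}4\qquad(U>2).
\label{Q3}
\end{equation}

It remains to check that no level is missed or counted twice. We work on short subintervals of a slightly enlarged $I$, on each of which the matching site is fixed, and choose $\arg\Gamma$ continuously. The exact mismatch is continuous in $z$. After subtraction of a constant multiple of $\pi$, it is therefore uniformly close to $\Theta_s$. Since $|\Theta_s'|$ is of order $L$, an eigenvalue lies near each root of $\Theta_s\in\pi\mathbb Z$, and none lies elsewhere.

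For uniqueness, return to (\ref{chain}). By Green's identity, the direction of $(\psi_n,\psi_{n+1})$ turns strictly one way with increasing $z$ for the regular solution, and the opposite way for the decaying solution \cite{Teschl}. The map from this pair to $Z_m$ is real-linear, invertible, continuous in $z$, and the same for both solutions. The mismatch thus crosses multiples of $\pi$ in one direction only, so it crosses each at most once.

We have proved the following result. Let $U\to2$ from one side, and let $\Theta_s$ be given by this table:
\begin{center}
\begin{tabular}{lccc}
\hline
 & $I$ below the band & $I$ in the band & $I$ above the band\\
\hline
$U<2$ & no levels & (\ref{Q1}) & (\ref{Q2})\\
$U>2$ & (\ref{Q2}) & (\ref{Q3}) & no levels\\
\hline
\end{tabular}
\end{center}
\emph{Every root of $\Theta_s\in\pi\mathbb Z$ in $I$ lies within $o(1/L)$ of exactly one eigenvalue of sector $s$, and every eigenvalue of that sector in $I$ lies within $o(1/L)$ of a root.} The level spacing is of order $1/L$, so the individual levels are resolved.

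\subsection{Level density and the apparent continuum}

For $U<2$, the leading density of levels per sector follows by differentiation. It is $\phi/[\pi(1-U^2/4)]$ in the band and $1/(1-U^2/4)$ above it. The reflection formula for the Gamma function also gives, in the band,
\begin{equation}
\Theta_0-\Theta_1=\arctan e^{-2\pi\eta}\pmod\pi .
\end{equation}
The two parities therefore interlace on $I$ with an explicit offset and do not cross. A phase of this form is familiar from quantization near a separatrix \cite{CdV}. Here it holds across the entire open band.

Condition (\ref{Q2}) admits an independent check. A ladder level of the other sector has $\nu\in1-k+\mathbb Z$. It satisfies (\ref{Q2}) precisely when $\chi$ is an integer. This agrees with the exact location of the Juddian crossings on the pole lines \cite{Xie}.

We can now identify the limiting spectra. Finite sequences are a common core, on which $K$ depends continuously on $U$. Thus $K$ converges in the strong resolvent sense, and each ladder level is a limit of eigenvalues \cite[theorems VIII.24 and VIII.25]{RS}. Combined with the table, this shows that the spectrum of $H$ tends to
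\begin{equation}
\begin{array}{ll}
\{\mbox{lower ladder}\}\cup[E_c,\infty), & U\uparrow2,\\
(-\infty,-\Delta/2]\cup\{\mbox{upper ladder}\},\qquad & U\downarrow2 .
\end{array}
\label{limits}
\end{equation}
That is, every point of the stated set is a limit of eigenvalues, and eigenvalues accumulate at no other point. \emph{The intersection of these two sets is exactly the spectrum at $U=2$.} The first set is the spectrum proposed in \cite{Braak2024}. It is the limit of the spectra from below, but it is larger than the spectrum of the limiting Hamiltonian.

The surplus states escape to infinite photon number. Consider a level given by (\ref{Q2}), and put $\cosh\zeta=|1+z/g^2|$, so that $|\xi|=e^{-\zeta}$. Fix a small $\delta>0$, and define $\zeta_m\ge0$ by $\cosh\zeta_m=|c|-m/L-\delta$ for as long as this is possible. Use (\ref{flip}) if necessary to make $c$ positive. For large $M$ and $L$, we have $c_m\ge\cosh\zeta_m$ for $m\ge M$, and $y_M/y_{M-1}\ge e^{\zeta_M}$ by (\ref{growth}). Induction gives
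\[
y_{m+1}/y_m\ge2\cosh\zeta_m-e^{-\zeta_m}=e^{\zeta_m}.
\]
We multiply these inequalities and let $\delta\to0$ after $L\to\infty$. The normalized eigenvector then satisfies, for every fixed $n$,
\begin{equation}
|\psi_n|\le\exp\left\{-L\left[\zeta\cosh\zeta-\sinh\zeta-o(1)\right]\right\}.
\end{equation}
There are only $O(L)$ such levels in $I$. Their total weight in any state with bounded photon number is therefore exponentially small, although they become dense in energy.

\section{Conclusion}

We have obtained the resolvent and the full spectral measure of the Rabi-Stark model at $U=\pm2$. At $U=2$, the interval between $E_c$ and $-\Delta/2$ is a purely absolutely continuous band for every $g>0$, and it is the whole essential spectrum. The upper levels are isolated, and there is no ground state for $2g^2\ge1-\Delta$. Near the collapse point, the dense levels on both sides obey the closed-form conditions (\ref{Q1}), (\ref{Q2}) and (\ref{Q3}). These yield the two limiting spectra (\ref{limits}) and account for the unbounded continuum reported earlier.

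The quantization conditions were proved away from the band edges and from the ladder levels of the same parity, and no rate is claimed for the error. A uniform treatment of those regions would describe the critical crossover studied numerically in \cite{Chen2020} and the narrow avoided crossings with the ladders. This remains to be done.

\end{document}
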